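\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\defn}[1]{\textit{\textbf{\boldmath #1}}}
\newcommand{\Ot}{\widetilde O}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\ft}{ft}

\title{The Geodesic $k$-Center of the Edges and Vertices\\ of a Simple Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{geodesic edge $k$-center} of a simple polygon is a set of $k$ points in the polygon, placed so that the largest shortest-path distance from an edge to its closest point is as small as possible. A \emph{geodesic vertex $k$-center} is defined in the same way. For $k=1$ both can be found in linear time, by Lubiw and Naredla [SoCG, 2023] and by Ahn et al.\ [Discrete \& Computational Geometry, 2016]. For $k=2$ the best known bound for vertices is near-quadratic, and for general $k$ no polynomial-time algorithm seems to have been given.

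We solve both problems exactly and deterministically in $O(k^9n\,\mathrm{polylog}\,n)$ time. This is near-linear for every fixed $k$, and polynomial when $k$ is part of the input. The sites may be any weighted set of vertices and edges, and general position is not required. The main step is an $O(k^6n\,\mathrm{polylog}\,n)$ time algorithm that decides whether $k$ points can pierce given geodesic disks around the sites.
\end{abstract}

\section{Introduction}

The classical $k$-center problem asks for $k$ congruent discs of least radius that cover $n$ given points in the plane. We study this problem inside a simple polygon $P$, where the distance $d$ is the length of a shortest path in $P$. The \defn{sites} $s_1,\dots,s_N$ are any of the vertices and edges of $P$, and site $s_a$ has a weight $w_a>0$. The distance to an edge is the distance to its closest point. A \defn{geodesic $k$-center} of the sites is a set $C\subseteq P$ of at most $k$ points that minimizes
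\[
\max_{1\le a\le N}\ \min_{c\in C}\ w_a\,d(c,s_a).
\]
With unit weights, taking all the edges gives the \defn{edge $k$-center} and taking all the vertices gives the \defn{vertex $k$-center}. Vertices may have angle $\pi$, so any boundary point can be made a site.

We prove that, for every fixed $k$, finding $k$ centers is within polylogarithmic factors of the time needed to find one. Throughout, $n$ is the number of vertices of $P$, we assume $k\le N\le 2n$, and $\Ot$ hides a fixed power of $\log n$ that does not depend on $k$.

\begin{theorem}\label{thm:main}
A geodesic $k$-center of any weighted set of vertices and edges of a simple polygon can be found deterministically in $\Ot(k^9n)$ time.
\end{theorem}

Most of the work goes into the decision problem.

\begin{theorem}\label{thm:decision}
Given a radius $r_a>0$ for each site, in $\Ot(k^6n)$ deterministic time one can find at most $k$ points of $P$ such that every site $s_a$ is within distance $r_a$ of one of them, or report that there are no such points.
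\end{theorem}

\begin{corollary}\label{cor:apps}
\emph{(a)} A weighted Euclidean $k$-center of $n$ planar points in convex position can be found in $\Ot(k^9n)$ time.
\emph{(b)} For $0<\varepsilon\le1$, one can find $k$ centers that cover the entire boundary of $P$, with radius at most $1+\varepsilon$ times the optimum, in $O(k^{10}(n/\varepsilon)\,\mathrm{polylog}(n/\varepsilon))$ time.
\end{corollary}

We have not optimized the exponents. Whether $\Ot(n)$ time is possible for all $k$ remains open.

\paragraph{Background on Geodesic Centers and $k$-Centers.}
Pollack, Sharir, and Rote~\cite{PSR} found the vertex $1$-center in $O(n\log n)$ time, and Ahn et al.~\cite{Ahn} reduced this to $O(n)$. Lubiw and Naredla~\cite{LN} obtained linear time for the edge $1$-center. Their paper is the starting point of this one.

For two centers the known bounds are near-quadratic. Oh, De Carufel, and Ahn~\cite{ODA} cover all of $P$ by two smallest geodesic disks in $O(n^2\log^2n)$ time. Oh, Bae, and Ahn~\cite{OBA} cover $N$ points of $P$ in $\Ot(N(N+n))$ time, which is $\Ot(n^2)$ for the vertex $2$-center. We know of no earlier exact algorithm designed for the vertex $k$-center with $k\ge3$, or for the edge $k$-center with $k\ge2$.

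Some restriction on the sites is necessary for Theorem~\ref{thm:main}. With point sites in the interior of $P$, the problem contains the planar $k$-center problem. That problem is NP-hard~\cite{MS}, and 3SUM-hard already for a constant number of centers~\cite{Blank}.

The closest earlier result for general $k$ is due to Choi, Lee, and Ahn~\cite{CLA}. They solve the unweighted problem for points in convex position, that is, the vertex $k$-center of a convex polygon, in $\Ot(n^2+k^2n)$ time. Other work requires the centers to be vertices. Tkachenko and Wang find a smallest dominating set of a unit-disk graph in convex position in $O(kn\log n)$ time, where $k$ is its size~\cite{TW}, and they also treat unequal radii~\cite{TW2}. An optimal cover of a simple polygon by $k$ geodesic disks centered at vertices was found in $O(n^7)$ time by Bruss, Evans, and Li~\cite{BEL}, and recently in $\Ot(n^3)$ time~\cite{SVK}. For covering the entire boundary by geodesic unit disks with unrestricted centers, Rabanca and Vigan~\cite{RV} approximate the number of disks within a factor of two.

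\section{Overview of the Algorithm}

We first describe what is taken from earlier work. If every site is assigned to its nearest center, then the sites of two centers never alternate around the boundary. This leads to a dynamic program that stores, for each site and each $t$, the longest interval of sites that starts there and can be covered by $t$ centers. Non-alternation and interval dynamic programs of this kind are used for convex position in~\cite{CLA,TW,TW2}. Searching for centers along geodesic circles is a theme of~\cite{ODA,OBA}. We also use Megiddo's parametric search~\cite{Meg}.

These ideas leave a quadratic number of possible positions for a center, since a center is determined by a pair of sites. Moreover, a single center may serve many separate stretches of the boundary, and the ends of these stretches depend on all the other centers. Our contribution is a way to find $\Ot(k^2n)$ points that suffice for one round of the dynamic program, each by a one-dimensional search.

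\paragraph{Phase I: Piercing Disks of Given Radii (Section~\ref{sec:phase1}).}
A round uses the tables for up to $t$ centers to build the table for $t+1$. We first construct $\Ot(k^2n)$ \emph{frames}. A frame consists of a boundary position called a \emph{hub}, one site, and a division of the $t$ old centers into three budgets. Each entry of the new table has a hub that shares a frame with every site that the new center might have to serve.

Now move the new center as close to the hub as possible. It is stopped by at most two sites. A \emph{Lens Lemma} shows that we can slide it along the circle of one of these two sites to a point that is found by a monotone search. Stage~1 computes these points. They suffice unless both stopping sites lie on the same side of the hub.

In that remaining case the feasible points on a circle can form many separate arcs, and we need the first one. Stage~2 finds it by changing the question. A point is accepted if it is feasible \emph{or} if it could not improve on Stage~1 even if it were feasible. We prove that this test is monotone in a frame that yields the missing table entry.

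\paragraph{Phase II: Finding the Geodesic $k$-Center (Section~\ref{sec:phase2}).}
The searches within a stage are independent, so parametric search finds the optimal radius with $\Ot(k^3)$ calls to Phase~I.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation and Definitions.}
We use a real RAM that finds roots of constant-degree polynomials in constant time. For $x\in P$ and a point or site $s$, let $\pi(x,s)$ be the shortest path from $x$ to $s$. Its endpoint on $s$ is the \defn{foot} $\ft(x,s)$.

The sites are numbered clockwise, with a vertex placed between its two edges, and we refer to them by index. Until Section~\ref{sec:phase2} the radii $r_a$ are fixed. Put
\[
D_a=\{x\in P: d(x,s_a)\le r_a\},\qquad D(B)=\bigcap_{a\in B}D_a .
\]
A point \defn{covers} $a$ if it lies in $D_a$. A point $x$ \defn{dominates} $x'$ on a set of sites if $d(x,s)\le d(x',s)$ for every site $s$ of the set.

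\paragraph{Properties of Geodesic Distance.}
We use two standard facts.
\begin{itemize}
\item A simple polygon is a CAT(0) space. Hence $d(\cdot,s)$ is convex along geodesics, and each $D_a$ is geodesically convex. A nonempty compact geodesically convex set has a unique point nearest to a given point $q$, and this point varies continuously with $q$~\cite[Chapter~II.2]{BH}.
\item Finitely many compact geodesically convex subsets of $P$ have a common point if every three of them do. This is Helly's topological theorem~\cite{Helly}, as all their nonempty intersections are contractible.
\end{itemize}

\begin{lemma}\label{lem:helly}
Let $B$ and $D(B)$ be nonempty and let $o\in P$. The point of $D(B)$ nearest to $o$ is the point of $D_a\cap D_b$ nearest to $o$, for some $a,b\in B$, possibly equal.
\end{lemma}
\begin{proof}
Choose $a,b$ to maximize the distance $\lambda$ from $o$ to $D_a\cap D_b$. By Helly's theorem, $D(B)$ meets the geodesic disk of radius $\lambda$ about $o$. The claim follows from the uniqueness of nearest points.
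\end{proof}

The next lemma is the familiar crossing argument for shortest paths.

\begin{lemma}\label{lem:arc}
Let $x,x'\in P$. There are no points $q_1,q_2,q_3,q_4$ in cyclic order on $\partial P$ such that $q_1,q_3$ are strictly closer to $x$ than to $x'$, while $q_2,q_4$ are not.
\end{lemma}
\begin{proof}
By the triangle inequality, every point of $\pi(q_1,x)\cup\pi(x,q_3)$ would be strictly closer to $x$, and no point of $\pi(q_2,x')\cup\pi(x',q_4)$ would be. But these curves join alternating boundary points, so they meet.
\end{proof}

\subsection{Geodesic Circles}

Let $A_a$ be the boundary chain that runs clockwise from the last point of $s_a$ to the first point of $s_a$. It is linearly ordered, and its two ends are regarded as distinct even if $s_a$ is a vertex. Let
\[
M_a=\{m\in A_a: d(m,s_a)\ge r_a\}.
\]
For $m\in M_a$, let $x_a(m)$ be the point of $\pi(m,s_a)$ at distance $r_a$ from $s_a$. This is the point of $D_a$ nearest to $m$. We call $m$ an \defn{exit} of $x_a(m)$. Every point at distance exactly $r_a$ from $s_a$ has an exit, obtained by extending its shortest path from $s_a$ to the boundary. Thus $M_a$ parametrizes the geodesic circle around $s_a$, which may be disconnected.

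For $q\in A_a$, let $\lfloor q\rfloor$ and $\lceil q\rceil$ be the last point of $M_a$ that is $\le q$ and the first that is $\ge q$, when they exist. For $b\ne a$, fix a point $u_{ab}$ of $s_b$ nearest to $s_a$. We say that $x_a(\lfloor u_{ab}\rfloor)$ and $x_a(\lceil u_{ab}\rceil)$ are the \defn{points of $a$ facing $b$}. Below, ``between'' allows equality.

\begin{lemma}\label{lem:dom}
Let $x=x_a(m)$, $c\in D_a$, and $q,q'\in A_a$, with $q$ between $m$ and $q'$. If $d(c,q)\le d(x,q)$, then $d(c,q')\le d(x,q')$.
\end{lemma}
\begin{proof}
Assume $c\ne x$. Then $m$ is strictly closer to $x$ than to $c$, while $q$ and $\ft(c,s_a)$ are not. Apply Lemma~\ref{lem:arc} to $m,q,q',\ft(c,s_a)$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $s$ be a site other than $s_a$, or a point of $A_a$, and let $u$ be a point of $s$ nearest to $s_a$. If $m,m'\in M_a$ and $m'$ is between $m$ and $u$, then $d(x_a(m'),s)\le d(x_a(m),s)$.
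\end{lemma}
\begin{proof}
Put $x=x_a(m)$, $x'=x_a(m')$, and $f=\ft(x,s)$. By symmetry assume $u\le m'\le m$. If $f\le m'$, then Lemma~\ref{lem:dom} with $c=x'$ and $q=m'$ gives $d(x',f)\le d(x,f)$. Otherwise $m'$ lies on $s$ between $u$ and $f$. By convexity,
\[
d(x',s)\le d(x',m')=d(m',s_a)-r_a\le d(f,s_a)-r_a\le d(x,f).\qedhere
\]
\end{proof}

For each site $y$, fix a boundary point $o_y$ between $s_{y-1}$ and $s_y$, where $s_0=s_N$. We regard it as lying between them in the cyclic order even if it touches them. The \defn{$y$-order} of the sites is $y,\dots,N,1,\dots,y-1$. On $A_a$, the sites that follow $a$ in the $y$-order come before $o_y$, and those that precede $a$ come after $o_y$.

\begin{lemma}[Lens Lemma]\label{lem:lens}
Let $a$ precede $b$ in the $y$-order and put $o=o_y$. Suppose that $c$ is the point nearest to $o$ in $D_a\cap D_b$, but is the nearest point of neither $D_a$ nor $D_b$. Then $c=x_a(m_a)=x_b(m_b)$ for some exits with
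\begin{equation}\label{eq:exits}
u_{ab}\le m_a\le o\ \text{ on }A_a,\qquad o\le m_b\le u_{ba}\ \text{ on }A_b .
\end{equation}
Given any such exits, let $z=x_a(m)$ with $u_{ab}\le m\le m_a$, and let $z'=x_b(m')$ with $m_b\le m'\le u_{ba}$. Then, in the $y$-order:
\begin{enumerate}
\item[\emph{(i)}] both $z$ and $z'$ dominate $c$ on the sites from $a$ to $b$ inclusive;
\item[\emph{(ii)}] $z$ dominates $z'$ on all sites after $b$, or $z'$ dominates $z$ on all sites before $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the first half of~\eqref{eq:exits}; the second is symmetric. If $d(c,s_a)<r_a$, then a small step from $c$ towards the point of $D_b$ nearest to $o$ stays in both disks and gets closer to $o$. So $d(c,s_a)=r_a$.

The point $p$ of $D_a$ nearest to $o$ is strictly nearer than $c$, so $p\notin D_b$. If $c$ had an exit $\ge o$, then Lemma~\ref{lem:dom} with $q=o$ would give $d(p,s_b)\le d(c,s_b)$. Hence all exits of $c$ on $A_a$ precede $o$.

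Suppose one of them precedes $u=u_{ab}$, and let $c'$ be the point of $D_a$ nearest to $u$. Lemma~\ref{lem:dom} with $q=u$ gives $d(c',o)\le d(c,o)$. Also, by the choice of $u$ and the triangle inequality,
\[
d(c',s_b)\le d(c',u)=\max\{0,\,d(u,s_a)-r_a\}\le d(c,s_b).
\]
So $c'\in D_a\cap D_b$, which forces $c'=c$. Since $d(c,s_a)=r_a$, the point $u$ belongs to $M_a$ and is itself an exit of $c$. This proves~\eqref{eq:exits}.

Part (i) is immediate from Lemma~\ref{lem:mono}, and it shows that $z,z'\in D_a\cap D_b$. For (ii), use Lemma~\ref{lem:dom} with $q=o$. If $d(z,o)\le d(z',o)$, apply it on $A_b$ to get the first alternative. Otherwise apply it on $A_a$ to get the second.
\end{proof}

\subsection{Queries and Threshold Searches}

Let $\nxt_x(p)$ be the least site $\ge p$ that $x$ does not cover, or $N+1$ if there is none. The following two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:queries}
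After $\Ot(n)$ preprocessing, each of $d(x,s_a)$, $x_a(m)$, $u_{ab}$, $\lfloor q\rfloor$, $\lceil q\rceil$, and $\nxt_x(p)$ can be found in $\Ot(1)$ time, as can the counterclockwise analogue of $\nxt_x(p)$.
\end{lemma}

\begin{lemma}[Threshold search]\label{lem:search}
Consider a test on the points $m$ of $M_a$ in a given subchain of $A_a$. Suppose that it depends on $m$ only through $Q\ge1$ queries of Lemma~\ref{lem:queries} at $x_a(m)$ and comparisons of $m$ with boundary points. There is a procedure that runs the test $\Ot(Q)$ times and returns a point of $M_a$ or nothing. If, for some $m^*\in M_a$ in the subchain, the test is true exactly for $m\ge m^*$, then the procedure returns $m^*$.
\end{lemma}

\section{Phase I: Piercing Disks of Given Radii}\label{sec:phase1}

For $1\le p\le q\le N+1$, let $[p,q)$ denote the sites $p,\dots,q-1$, and let $\tau(p,q)$ be the least number of points that cover them. Define
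\[
F_t(p)=\max\{q:\tau(p,q)\le t\}.
\]
Each $F_t$ is nondecreasing, $F_0(p)=p$, and $F_g(F_h(p))\le F_{g+h}(p)$. We must decide whether $F_k(1)=N+1$.

Round $t$, for $t=0,\dots,k-1$, is given $F_0,\dots,F_t$ and computes $F_{t+1}$. We now fix $t$. A \defn{target} is an interval $[i,j)$ with $j=F_{t+1}(i)>F_t(i)$, so that $\tau(i,j)=t+1$. The round \defn{records} some intervals that can be covered by $t+1$ points. We will show that every target is contained in a recorded interval. It follows that $F_{t+1}(i)$ is the largest among $F_t(i)$ and the values $q$ with $[p,q)$ recorded and $p\le i$.

\subsection{Routes}

For a set $B$ of sites, the \defn{gaps} of $B$ in $[p,q)$ are the maximal intervals of $[p,q)\setminus B$. Let $\cost(B;p,q)$ be the sum of $\tau$ over these gaps. Cutting $[p,q)$ in two cannot decrease the total cost, and leaves it unchanged if the cut is next to a site of $B$. For $x\in P$, define
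\[
\kappa_x(p,q)=\min\{\cost(B;p,q): x\text{ covers every site of }B\}.
\]
We use the following immediate properties without comment.
\begin{itemize}
\item $\tau(p,q)-1\le\kappa_x(p,q)\le\tau(p,q)$.
\item $\kappa_x$ is monotone under inclusion of intervals, and $\kappa_x(p,q)\le\kappa_x(p,v)+\kappa_x(v,q)$ for $p\le v\le q$.
\item Adding a site covered by $x$ at either end of an interval does not change $\kappa_x$.
\item If $x$ dominates $x'$ on $[p,q)$, then $\kappa_x(p,q)\le\kappa_{x'}(p,q)$.
\end{itemize}

A \defn{route} for a target $[i,j)$ is a set $B\subseteq[i,j)$ with $D(B)\ne\emptyset$ and $\cost(B;i,j)\le t$. It lists the sites served by the new center. Since $\tau(i,j)=t+1$, a route is nonempty and has cost exactly $t$.

\begin{lemma}\label{lem:route}
Every target has a route.
\end{lemma}
\begin{proof}
Cover $[i,j)$ by $t+1$ numbered points. Assign each site to its nearest point, breaking ties in favour of the lower number. That point covers the site. Suppose that four sites, in order, are assigned alternately to $x$ and $x'$, where $x'$ has the lower number. The feet of $x$ on its two sites are strictly closer to $x$ than to $x'$, and the feet of $x'$ on its two sites are not. This contradicts Lemma~\ref{lem:arc}.

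Let $B$ consist of the sites assigned to the same point as $i$. As there is no alternation, the sites of any other point lie in a single gap of $B$. Hence $\cost(B;i,j)\le t$.
\end{proof}

\paragraph{Evaluating a Point.}
Let $R_x(p,h)$ be the largest $q$ with $\kappa_x(p,q)\le h$, and let $L_x(p,h)$ be the least $q$ with $\kappa_x(q,p)\le h$. Considering the last gap gives
\begin{equation}\label{eq:reach}
R_x(p,0)=\nxt_x(p),\qquad
R_x(p,h)=\nxt_x\Bigl(\max_{1\le g\le h}F_g\bigl(R_x(p,h-g)\bigr)\Bigr).
\end{equation}
There is a symmetric recurrence for $L_x$, whose tables are obtained by scanning those of the $F_g$. All values with $h\le t$ are therefore found with $O(k)$ queries and $O(k^2)$ table look-ups.

To \defn{evaluate $x$ at $p$} is to record the intervals $[L_x(p,t-h),R_x(p,h))$ for $h=0,\dots,t$. Each can be covered by $t+1$ points, whatever $x$ is. If $\kappa_x(i,p)+\kappa_x(p,j)\le t$, then one of them contains $[i,j)$.

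\subsection{Hubs and Frames}

A \defn{state} is a pair $(a,\sigma)$ with $1\le a\le N$ and $0\le\sigma\le t$. Its \defn{level} is $F_\sigma(a)$. The states of a route $B$ for $[i,j)$ are the pairs $(a,\cost(B;a+1,j))$ with $a\in B$.

Build a balanced binary tree on the values $1,\dots,N+1$. Consider an internal node, and let $v$ be the largest value below its left child. The \defn{hubs} of the node are the states $(y,\sigma)$ with
\[
F_\sigma(y)\le v<F_\sigma(y+1).
\]
There is at most one for each $\sigma$. We \defn{link} each of them to every state whose level lies below the node. A level lies below $O(\log n)$ nodes, so there are $O(k^2n\log n)$ links, and they can be listed within this time.

A route $B$ \defn{splits} at $(y,\sigma)$ if $i\le y\le j$, $\cost(B;i,y)\le t-\sigma$, and $\cost(B;y,j)\le\sigma$. Both cost bounds are then equalities, because $B$ has cost $t$.

\begin{lemma}\label{lem:hub}
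For every target there is a hub at which some route splits, and which is linked to every state of every route for that target.
\end{lemma}
\begin{proof}
Let $(a,\sigma)$ be a state of a route for $[i,j)$. The sites $[i,F_\sigma(a+1))$ can be covered by $t+1$ points, so
\[
F_\sigma(a)\le F_\sigma(a+1)\le j.
\]
For the last state of the route, $F_\sigma(a+1)=j$. The first state has level at most $F_t(i)<j$. If $(a',\sigma')$ is the state after $(a,\sigma)$, then $\tau(a+1,a')=\sigma-\sigma'$, and therefore
\begin{equation}\label{eq:jump}
F_{\sigma'}(a')\le F_\sigma(a+1).
\end{equation}

Let $\lambda<j$ be the least level of any state of any route, and let $B$ be a route that attains it. Take the lowest common ancestor of $\lambda$ and $j$ in the tree. Its value $v$ satisfies $\lambda\le v<j$, and the levels of all states of all routes lie below it. Let $(y,\sigma)$ be the last state of $B$ with level at most $v$. If it is the last state of $B$, then $F_\sigma(y+1)=j>v$. Otherwise $F_\sigma(y+1)>v$ by~\eqref{eq:jump}. So $(y,\sigma)$ is a hub of this node, and $B$ splits at it.
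\end{proof}

We rewrite the link from a hub $(y,\sigma)$ to a state $(a,\sigma')$ as a \defn{frame} $(y,a,\ell,h,e)$ with $\ell+h+e=t$:
\begin{itemize}
\item if $a\ge y$, it is a \defn{right frame} and $(\ell,h,e)=(t-\sigma,\ \sigma-\sigma',\ \sigma')$;
\item if $a<y$, it is a \defn{left frame} and $(\ell,h,e)=(\sigma,\ \sigma'-\sigma,\ t-\sigma')$.
\end{itemize}
Frames with $h<0$ are discarded. Suppose that a route $B$ splits at the hub of Lemma~\ref{lem:hub}. Then each $a\in B$ has a frame in which $\ell$ is the cost of $B$ on the other side of $o_y$, $h$ is its cost between $o_y$ and $a$, and $e$ is its cost beyond $a$.

From here on the two orientations of the boundary play symmetric roles. We describe each step in one orientation, and the algorithm also performs its mirror image.

\subsection{Stage 1: Monotone Searches}

\begin{enumerate}
\item[(A)] For each right frame $(y,a,\ell,h,e)$, evaluate at $y$ the point of $D_a$ nearest to $o_y$.
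\item[(B)] For each right frame $(y,a,\ell,h,e)$, find the least $\gamma\in M_a$ with $\gamma\le o_y$ and $\kappa_{x_a(\gamma)}(y,a)\le h$. Evaluate $x_a(\gamma)$ at $y$.
\item[(C)] For each site $a$ and each $h\le t$, find the largest $b>a$ such that some point $x$ of $a$ facing $b$ has $\kappa_x(a,b+1)\le h$. Evaluate at $a$ all points of $a$ facing this $b$.
\end{enumerate}
A step is skipped if the object it seeks does not exist. We call an interval \defn{known} if it is contained in an interval recorded in Stage~1.

Step (B) is a threshold search. As $m$ increases towards $o_y$, the point $x_a(m)$ gets no farther from any site of $[y,a)$, by Lemma~\ref{lem:mono}. So the condition is monotone, and it is closed because the disks are.

Step (C) is a binary search on $b$. To see this, suppose that $x_a(m)$ faces $b$ and satisfies the condition, and let $a<b'<b$. If $m\ge u_{ab'}$, then $x_a(\lceil u_{ab'}\rceil)$ dominates $x_a(m)$ on $[a,b'+1)$, by Lemma~\ref{lem:mono}. If $m<u_{ab'}$, then $m=\lfloor u_{ab}\rfloor=\lfloor u_{ab'}\rfloor$. In both cases $b'$ satisfies the condition too.

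Although Step (C) evaluates only $O(kn)$ points, it does the work of all facing points.

\begin{lemma}\label{lem:facing}
Let $p\le a<b<q$. Let $x\in D_a\cap D_b$ be a point of $a$ facing $b$, or a point of $b$ facing $a$. If $\kappa_x(p,a)+\kappa_x(a,b)+\kappa_x(b,q)\le t$, then $[p,q)$ is known.
\end{lemma}
\begin{proof}
By symmetry, let $x=x_a(m)$ face $b$. Put $h=\kappa_x(a,b)=\kappa_x(a,b+1)$. For $a$ and $h$, Step (C) finds some $b^*\ge b$. Let $m^-=\lfloor u_{ab^*}\rfloor$ and $m^+=\lceil u_{ab^*}\rceil$, and let $x^\pm=x_a(m^\pm)$, where these exist. If $m$ is $m^-$ or $m^+$, then $x$ itself is evaluated at $a$ and we are done. Otherwise $m<m^-$, and by Lemma~\ref{lem:mono}, $x^-$ dominates $x$ on all sites outside $[a,b^*+1)$.

We claim that some $\hat x\in\{x^-,x^+\}$ dominates $x$ on those sites and has $\kappa_{\hat x}(a,b^*+1)\le h$. If $x^-$ does not meet this bound, then $x^+$ does, so some site $s$ of $[a+1,b^*+1)$ is strictly closer to $x^+$ than to $x^-$. The foot $f=\ft(x^+,s)$ is then strictly closer to $x^+$ as well, and $f>m^-$ by Lemma~\ref{lem:mono}. By Lemma~\ref{lem:dom}, $x^+$ is at least as close as $x^-$ to every point of $A_a$ after $f$. So $\hat x=x^+$ works.

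Hence $\kappa_{\hat x}(p,a)+\kappa_{\hat x}(a,q)\le\kappa_x(p,a)+h+\kappa_x(b,q)\le t$, and $\hat x$ is evaluated at $a$.
\end{proof}

\paragraph{What Stage 1 Achieves.}
Fix a target $[i,j)$ that is not known. Let $(y,\sigma)$ be its hub from Lemma~\ref{lem:hub}, put $o=o_y$, and let $\mathcal B\ne\emptyset$ be the set of routes that split at this hub. For $B\in\mathcal B$, let $c_B$ be the point of $D(B)$ nearest to $o$.

The point $c_B$ is not the nearest point of any single disk $D_a$ with $a\in B$, since otherwise Step (A) would make the target known. So Lemma~\ref{lem:helly} gives two sites $a,b\in B$, with $a$ first in the $y$-order, such that the Lens Lemma applies to $c=c_B$. We call any such pair $(a,b)$ a \defn{basis} of $B$.

Suppose that $a\ge y$, and let $m_a$ be as in~\eqref{eq:exits}. In the frame of $a$ given by $B$, the exit $m_a$ satisfies the condition of Step (B), so that step finds some $\gamma\le m_a$. Define the \defn{slide} of $c_B$ along $a$ to be
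\[
z=x_a\bigl(\max\{\gamma,\lceil u_{ab}\rceil\}\bigr).
\]
Its exit is between $u_{ab}$ and $m_a$, as the Lens Lemma requires. By construction and the monotonicity in Step (B),
\begin{equation}\label{eq:slide}
\kappa_z(y,a)\le\cost(B;y,a),\quad\text{and $z$ faces $b$ or is evaluated at $y$ in Stage 1.}
\end{equation}
If $b<y$, the slide along $b$ is defined symmetrically.

\begin{lemma}\label{lem:side}
In every basis of every $B\in\mathcal B$, either both sites are $\ge y$ or both are $<y$.
\end{lemma}
\begin{proof}
Otherwise $i\le b<y\le a<j$. Let $z$ and $z'$ be the slides along $a$ and $b$. By Lemma~\ref{lem:lens}(ii) and symmetry, we may assume that $z$ dominates $z'$ on $[b+1,y)$. By Lemma~\ref{lem:lens}(i), $z$ dominates $c_B$ on $[i,b+1)$ and on $[a,j)$. Together with~\eqref{eq:slide} and its mirror image, this shows that $\kappa_z$ is at most the cost of $B$ on each of
\[
[i,b),\quad[b,y),\quad[y,a),\quad[a,j).
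\]
These four costs add up to $t$. If $z$ is evaluated at $y$, then the target is known. If $z$ faces $b$, then it is known by Lemma~\ref{lem:facing}. Both contradict the choice of the target.
\end{proof}

\subsection{Stage 2: Searching Against the Known Intervals}

For each right frame $(y,b,\ell,h,e)$ we do the following. For $x\in P$, let
\[
J(x)=[\,L_x(y,\ell),\ R_x(b+1,e)\,).
\]
This is the interval that $x$ would yield if the budget $h$ were enough for $[y,b)$. It depends only on which sites outside $[y,b+1)$ are covered by $x$. Run a threshold search over the $m\in M_b$ with $m\ge o_y$, using the test
\begin{equation}\label{eq:test}
\kappa_{x_b(m)}(y,b)\le h\qquad\text{or}\qquad J(x_b(m))\text{ is known}.
\end{equation}
If the search returns $m$, evaluate $x_b(m)$ at $y$.

The test need not be monotone in every frame. This does no harm, because evaluating any point records only valid intervals.

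\begin{lemma}\label{lem:correct}
After Stage 2, every target is contained in a recorded interval.
\end{lemma}
\begin{proof}
Take a target $[i,j)$ that is not known, with the notation above. By Lemma~\ref{lem:side} and symmetry, we may assume that some route in $\mathcal B$ has a basis with both sites $\ge y$. Among all such routes and bases, choose one whose second site $b$ is least. Call the route $B_0$, and let $(y,b,\ell,h,e)$ be the frame of $b$ given by $B_0$. Call the sites outside $[y,b+1)$ \emph{outer}. They all precede $o$ on $A_b$. So for $o\le m\le m'$ in $M_b$, Lemma~\ref{lem:mono} gives:
\begin{equation}\label{eq:outer}
x_b(m)\text{ dominates }x_b(m')\text{ on the outer sites, and is at least as close to }o.
\end{equation}

Let $m^*$ be the least $m\in M_b$ with $m\ge o$ and $\kappa_{x_b(m)}(y,b)\le h$, and put $x^*=x_b(m^*)$. The exit of $c_{B_0}$ in~\eqref{eq:exits} satisfies these conditions. Hence $m^*$ exists, and by~\eqref{eq:outer}, $x^*$ covers the outer sites of $B_0$. Thus $J(x^*)\supseteq[i,j)$, and evaluating $x^*$ at $y$ records an interval that contains the target. It remains to show that~\eqref{eq:test} is true exactly for $m\ge m^*$.

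\smallskip\noindent\emph{The test is false for $m<m^*$.}
The first condition fails by the choice of $m^*$. By~\eqref{eq:outer}, $J(x_b(m))$ contains $J(x^*)$ and hence the target, so it is not known.

\smallskip\noindent\emph{The point $x^*$ is $c_B$ for a route $B\in\mathcal B$ with a basis $(a,b)$, where $y\le a<b$.}
Choose $B_1\subseteq[y,b)$, covered by $x^*$, with $\cost(B_1;y,b)\le h$. Let $B$ consist of $B_1$, the site $b$, and the outer sites of $B_0$. Then $B\in\mathcal B$.

Let $c$ be the point of $D(B_1\cup\{b\})$ nearest to $o$. We have $c\in D_b$ and $d(c,o)\le d(x^*,o)$, so $c$ dominates $x^*$ on the outer sites by Lemma~\ref{lem:dom}. Therefore $c=c_B$, and by Lemma~\ref{lem:helly}, $B$ has a basis inside $B_1\cup\{b\}$. By the minimality of $b$, this basis is $(a,b)$ for some $a\in B_1$.

By~\eqref{eq:exits}, $c$ has an exit $m_b$ with $o\le m_b\le u_{ba}$. Since $c$ covers $B_1$, we have $m^*\le m_b$. Now~\eqref{eq:outer} gives $d(x^*,o)\le d(c,o)$, so $x^*=c$ by uniqueness. In particular $o\le m^*\le u_{ba}$, and we may use $m^*$ as the exit $m_b$ in the Lens Lemma.

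\smallskip\noindent\emph{The test is true for $m\ge m^*$.}
Call a point $x$ \emph{good} if it covers $a$ and $b$ and
\[
\kappa_x(y,a)+\kappa_x(a,b)\le h.
\]
Recall that $\ell+h+e=t$. If a good point $x$ is evaluated at $y$ in Stage~1, then $J(x)$ is known. By Lemma~\ref{lem:facing}, the same holds if $x$ is good and is a point of $a$ facing $b$ or a point of $b$ facing $a$. Let $z$ be the slide of $c_B$ along $a$. By~\eqref{eq:slide} and Lemma~\ref{lem:lens}(i), $z$ is good and $J(z)$ is known.

Now let $m\ge m^*$, and suppose that $J(x_b(m))$ is not known. Put
\[
m'=\min\{m,\lfloor u_{ba}\rfloor\},\qquad z'=x_b(m'),
\]
so that $m^*\le m'\le u_{ba}$. By~\eqref{eq:outer}, $J(z')\supseteq J(x_b(m))$, so $J(z')$ is not known either. Hence $z$ does not dominate $z'$ on the outer sites. By Lemma~\ref{lem:lens}(ii), $z'$ dominates $z$ on $[y,a)$. With~\eqref{eq:slide} and Lemma~\ref{lem:lens}(i), this makes $z'$ good. As $J(z')$ is not known, $z'$ cannot face $a$. Therefore $m'=m$, and $\kappa_{x_b(m)}(y,b)\le h$.
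\end{proof}

\subsection{Runtime}

\begin{proof}[Proof of Theorem~\ref{thm:decision}]
Lemma~\ref{lem:correct} shows that each round is correct. A round performs $\Ot(k^2n)$ searches and evaluations. Whether an interval is known can be read in constant time from a table of prefix maxima built after Stage~1. By~\eqref{eq:reach}, each test or evaluation takes $O(k)$ queries and $\Ot(k^2)$ time. By Lemma~\ref{lem:search}, each search runs its test $\Ot(k)$ times. A round therefore takes $\Ot(k^5n)$ time, and all $k$ rounds take $\Ot(k^6n)$.

To recover the centers, store with each table entry the evaluation that produced it. Output its point, retrace~\eqref{eq:reach} and its mirror image to obtain the remaining intervals and their budgets, and recurse on these.
\end{proof}

\section{Phase II: Finding the Geodesic $k$-Center}\label{sec:phase2}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r^*$ be the optimal value. Deciding whether $r^*=0$ takes linear time: each vertex site needs its own center, and the edge sites not touched by these centers form a vertex cover problem on paths or a cycle. So assume $r^*>0$. With radii $r_a=r/w_a$, Phase~I decides whether $r\ge r^*$.

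Following Megiddo~\cite{Meg}, simulate Phase~I for an unspecified $r$ in an interval $(\alpha,\beta)$, maintaining $\alpha<r^*\le\beta$. Initially the interval is $(0,\infty)$. Every comparison that depends on $r$ is an algebraic condition of constant complexity (Appendix~\ref{app:degree}), so it has $O(1)$ critical values.

The preprocessing that depends on $r$ consists of $O(\log n)$ steps, each made of $O(n)$ independent tasks of length $\Ot(1)$. It is followed by $2k$ stages. Each stage consists of $\Ot(k^2n)$ independent tasks, and each task makes $\Ot(k^2)$ comparisons that depend on $r$, namely $\Ot(k)$ tests of $O(k)$ queries each. Running the tasks of a step or stage in lockstep gives $\Ot(k^3)$ batches of comparisons in all.

We resolve a batch by a binary search among its critical values. This takes $O(\log n)$ calls to Phase~I and shrinks $(\alpha,\beta)$ so that it contains none of them. At the end, the simulated run is valid for every $r\in(\alpha,\beta)$. Its answer is ``no'' because $\alpha<r^*$, and therefore $r^*=\beta$. A last call with $r=r^*$ gives the centers. The total time is $\Ot(k^3)\cdot\Ot(k^6n)$.
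\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
For (a), let $P$ be the convex hull of the points. Projecting a center onto $P$ does not increase its distance to any site.

For (b), let $\rho$ be the least radius of $k$ geodesic disks that cover $\partial P$. Such a disk meets an edge in a segment of length at most $2\rho$, so every edge has length at most $2k\rho$. Divide each edge into $\lceil k/\varepsilon\rceil$ equal parts, and find a vertex $k$-center of the subdivided polygon. Its radius is at most $\rho$, and every boundary point is within $\varepsilon\rho$ of a vertex.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ahn} H.-K. Ahn, L. Barba, P. Bose, J.-L. De Carufel, M. Korman, and E. Oh. A linear-time algorithm for the geodesic center of a simple polygon. \emph{Discrete Comput. Geom.} 56:836--859, 2016.
\bibitem{Blank} L. Blank, K. Bringmann, P. Chalermsook, Karthik C. S., B. Kolbe, H. Le, and G. van Wordragen. Fine-grained complexity of continuous Euclidean $k$-center. arXiv:2603.28265, 2026.
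\bibitem{BH} M. R. Bridson and A. Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.
\bibitem{BEL} Bruss, Evans, and Li. Burning simple polygons. \emph{Proc. CCCG}, 2024.
\bibitem{CLA} J. Choi, J. Lee, and H.-K. Ahn. Efficient $k$-center algorithms for planar points in convex position. \emph{Proc. WADS}, 2023.
\bibitem{GH} L. J. Guibas and J. Hershberger. Optimal shortest path queries in a simple polygon. \emph{J. Comput. System Sci.} 39:126--152, 1989.
\bibitem{Helly} E. Helly. \"Uber Systeme von abgeschlossenen Mengen mit gemeinschaftlichen Punkten. \emph{Monatsh. Math. Phys.} 37:281--302, 1930.
\bibitem{HS} J. Hershberger and S. Suri. A pedestrian approach to ray shooting: shoot a ray, take a walk. \emph{J. Algorithms} 18:403--431, 1995.
\bibitem{KMNS} H. Kaplan, S. Mozes, Y. Nussbaum, and M. Sharir. Submatrix maximum queries in Monge matrices and Monge partial matrices, and their applications. \emph{Proc. SODA}, 2012.
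\bibitem{LN} A. Lubiw and A. M. Naredla. The geodesic edge center of a simple polygon. \emph{Proc. SoCG}, 2023. arXiv:2303.09702.
\bibitem{Meg} N. Megiddo. Applying parallel computation algorithms in the design of serial algorithms. \emph{J. ACM} 30:852--865, 1983.
\bibitem{MS} N. Megiddo and K. J. Supowit. On the complexity of some common geometric location problems. \emph{SIAM J. Comput.} 13:182--196, 1984.
\bibitem{OBA} E. Oh, S. W. Bae, and H.-K. Ahn. Computing a geodesic two-center of points in a simple polygon. arXiv:1910.12177, 2019.
\bibitem{ODA} E. Oh, J.-L. De Carufel, and H.-K. Ahn. The geodesic 2-center problem in a simple polygon. arXiv:1710.09035, 2017.
\bibitem{PSR} R. Pollack, M. Sharir, and G. Rote. Computing the geodesic center of a simple polygon. \emph{Discrete Comput. Geom.} 4:611--626, 1989.
\bibitem{RV} G. Rabanca and I. Vigan. Covering the boundary of a simple polygon with geodesic unit disks. arXiv:1407.0614, 2014.
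\bibitem{SVK} A. Sadafi, M. Vares, and M. A. Koohi. Burning simple polygons in near-cubic time. arXiv:2612.33708, 2026.
\bibitem{TW} A. Tkachenko and H. Wang. Dominating set, independent set, discrete $k$-center, dispersion, and related problems for planar points in convex position. \emph{Proc. STACS}, 2025. arXiv:2501.00207.
\bibitem{TW2} A. Tkachenko and H. Wang. Computing dominating sets in disk graphs with centers in convex position. arXiv:2601.22609, 2026.
\end{thebibliography}

\appendix
\section{Extra Material for Section~\ref{sec:prelim}, Preliminaries}\label{app}

This appendix proves Lemmas~\ref{lem:queries} and~\ref{lem:search}.

\subsection{Details on Shortest Paths and Rounding}

After linear preprocessing, the structure of Guibas and Hershberger~\cite{GH} returns in $O(\log n)$ time the shortest path between two points, as a search tree that supports binary search and gives the lengths of subpaths. Ray shooting takes $O(\log n)$ time~\cite{HS}. The shortest path from a point to an edge is found by binary search in the funnel formed by the paths to the ends of the edge. This gives $d(x,s_a)$, $\ft(x,s_a)$, and $x_a(m)$ in $\Ot(1)$ time.

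We also use sequential parametric search~\cite{Meg} along a segment. Suppose that a test makes $Q$ constant-degree comparisons that depend on a point of the segment, and changes its answer at a single point. Simulate the test at an unspecified point of a shrinking open interval whose closure contains the point of change. Resolve each comparison by running the test at its critical values. At the end the answer is constant on the interval, and it tells us which end is the point of change. This takes $O(Q)$ runs.

The function $d(\cdot,s_a)$ is convex on each edge, and its slope is given by the first segment of the shortest path. So this search minimizes it on an edge, or solves $d(\cdot,s_a)=r_a$ there, in $\Ot(1)$ time. In particular it finds $u_{ab}$.

To find $\lceil q\rceil$ for $q\notin M_a$, it suffices by convexity to find the first vertex of $M_a$ after $q$ and to solve on the preceding edge. For this we use the range-maximum method for Monge matrices~\cite{KMNS}. Build a balanced tree on the vertices, and let $V$ be the chain of vertices below a node. Let $v,v'\in V$, and let $s,s'$ be sites disjoint from this chain, with $v,v',s,s'$ in cyclic order. The paths $\pi(v,s)$ and $\pi(v',s')$ meet, so, as in~\cite[Lemma~1]{LN},
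\[
d(v,s)+d(v',s')\ge d(v,s')+d(v',s).
\]
Thus $d(v,s)-d(v',s)$ is monotone as $s$ runs through these sites. The upper envelope of the functions $d(v,\cdot)$, $v\in V$, therefore has at most $|V|$ pieces. It is built by inserting the vertices in order, with a stack and $O(|V|)$ binary searches. All the envelopes take $\Ot(n)$ time. Each decides in $\Ot(1)$ time whether its chain has a vertex in $M_a$, so a walk in the tree finds the required vertex. The point $\lfloor q\rfloor$ is found symmetrically.

\subsection{Details on Threshold Searches}

\begin{proof}[Proof of Lemma~\ref{lem:search}]
Extend the test to every point $q$ of the subchain by applying it to $\lfloor q\rfloor$, and answering false if there is no such point in the subchain. Under the hypothesis, the extended test is true exactly for $q\ge m^*$. A binary search on the vertices finds an edge that contains $m^*$. This edge meets $M_a$ in at most two segments. Test their ends, and finish with a parametric search along one segment. The test makes $\Ot(Q)$ comparisons that depend on $m$, so it is run $\Ot(Q)$ times, whether or not the hypothesis holds.
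\end{proof}

\subsection{Details on Finding the First Uncovered Site}

Build a balanced tree on the sites, and call the interval below a node \emph{canonical}. For a canonical interval $I$ and $a\in I$, a \defn{witness} for $a$ is a point of $D(I)$ at distance exactly $r_a$ from $s_a$. With $I$ we store the ordered list of the sites that have witnesses, one witness for each, and whether $D(I)$ is empty.

\paragraph{Queries.}
Given $x$, take a chord through $x$ with ends $q_1,q_2$. If $x\in\partial P$, take $q_1=q_2=x$. Call $I$ \emph{clear} if the closed boundary chain spanned by its sites contains neither $q_1$ nor $q_2$. At each depth of the tree only $O(1)$ intervals are not clear. So any interval of sites is a union of $O(\log n)$ single sites and clear canonical intervals. The children of a clear interval are clear. To compute $\nxt_x$ or its mirror image by a walk in the tree, it is therefore enough to find an uncovered site in a clear interval $I$, or to report that there is none.

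If $D(I)=\emptyset$, descend until neither child has an empty intersection, and query both children. So assume $D(I)\ne\emptyset$.

If $x\notin D(I)$, then $x$ misses some \emph{listed} site. Indeed, follow a geodesic from $x$ to a point of $D(I)$. At the first point of $D(I)$ it enters some disk $D_a$ with $a\in I$. This point is a witness for $a$, and $x\notin D_a$ by convexity.

We do a binary search on the list. Let $a$ be the middle site and $w$ its witness. If $x\notin D_a$ or $x=w$, we are done. Otherwise, consider the set $W$ of boundary points strictly closer to $w$ than to $x$.
\begin{itemize}
\item $W$ contains $\ft(w,s)$ for every site $s$ of $I$ that $x$ misses.
\item $W$ contains the boundary point $q^+$ reached by extending $\pi(x,w)$ beyond $w$.
\item $W$ does not contain $f=\ft(x,s_a)$.
\item $W$ does not contain some $q\in\{q_1,q_2\}$, because $d(x,q_1)+d(x,q_2)=d(q_1,q_2)\le d(w,q_1)+d(w,q_2)$.
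\end{itemize}
By Lemma~\ref{lem:arc}, $W$ lies in one of the two open arcs with ends $f$ and $q$, namely the one containing $q^+$. Since $I$ is clear, the sites of $I$ before $a$ lie in the closure of one of these arcs, and the sites after $a$ lie in the closure of the other. So we can discard half of the list. The query takes $\Ot(1)$ time.

\paragraph{Construction.}
We work upwards in the tree. The structures already built for the two children of $I$ find an uncovered site of $I$ for any point. For each $a\in I$, run a threshold search on $M_a$. The test is true if $x_a(m)\in D(I)$, or if the uncovered site $b$ that is reported has $u_{ab}\le m$.

Suppose that $a$ has a witness, and let $m^*$ be the least exit of a witness. If $x_a(m)$ misses $b\in I$, then by Lemma~\ref{lem:mono}, $m$ is not between $m^*$ and $u_{ab}$. Hence the test is true exactly for $m\ge m^*$, and the search finds a witness. We check every returned point and discard it if it is not in $D(I)$.

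If no site of $I$ has a witness, then $D(I)$ is both open and closed in $P$. It is then empty or all of $P$, and testing one vertex tells which. Each of the $O(\log n)$ depths of the tree thus needs $O(n)$ independent tasks of $\Ot(1)$ time. This completes the proof of Lemma~\ref{lem:queries}.

\subsection{Details on Algebraic Degree}\label{app:degree}

Lengths of paths between vertices, and from vertices to sites, do not depend on the radii. They enter all comparisons as real constants, and so do the points $u_{ab}$. Each comparison involves $O(1)$ such constants, $O(1)$ points of the form $x_a(m)$, including witnesses, and feet or ray endpoints constructed directly from them. Different stages communicate only through integer tables. So the algebraic degree in $r$ could grow only if witnesses were described in terms of the witnesses below them in the tree.

We avoid this as follows. Let $m^*$ be the exit found for a witness. If $m^*$ is a vertex or $d(m^*,s_a)=r_a$, it already has a direct description. Otherwise $M_a$ contains the points just before $m^*$, and the last simulated run of the search reports a site $b$ that is missed at these points. By Lemma~\ref{lem:mono}, $m^*$ is the least $m$ with $x_a(m)\in D_b$. We recompute it by a threshold search that involves only $a$ and $b$.

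Every witness is then an algebraic function of $r$ of constant degree. So is every critical value probed in a threshold search, since it is defined by a single comparison. Hence every comparison in Phase~I is an algebraic condition of constant complexity in $r$.

\end{document}
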